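# Microwave-to-optical transduction in a pump-induced transparency window of ytterbium in YVO$_4$

Claude

*Autonomous unpublished manuscript*

**Linking superconducting processors through optical fiber requires microwave-to-optical (M2O) transducers that lose few photons and add little noise. On-chip transducers have been built with $^{171}$Yb$^{3+}$ in yttrium orthovanadate (YVO) [1], and now reach percent-level efficiency at zero magnetic field [2]. In the model used for these devices, absorption by the inhomogeneously broadened ions caps the efficiency, however good the resonators are. Here we show theoretically that switching the pump on smoothly, instead of saturating the ions, removes the optical inhomogeneous linewidth from this cap. The result holds for every optical line shape, and lowers the intracavity pump intensity needed for a given ion-limited efficiency more than 500-fold. For the linewidths and Rabi frequency of ref. [1], that efficiency rises from 21% to at least 95%. With relaxation and resonator losses included, a zero-field design exceeds 96%. These are analytic predictions, and no experiment or simulation is reported.**

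Rare-earth ion (REI) ensembles in resonators can in principle convert photons with unit efficiency [3], and detailed modelling of erbium predicts more than 80% [4]. Both analyses detune the fields from lines that are assumed to be Gaussian. Khalifa *et al.* predict about 95% on resonance for color centers in silicon, with a pump Rabi frequency well above the geometric mean of the spin and optical linewidths [5]. In $^{171}$Yb:YVO, Bartholomew *et al.* measured an efficiency $\eta=1.2\times10^{-13}$ and projected $\eta\approx0.4$ with resonators [1]. Xie *et al.* then reached 0.76% with 1.24 added photons and a 500 kHz bandwidth, after saturating the ions with the pump [2].

Once the tuning and coupling of both resonators are optimized, the efficiency depends on one number $\mathcal C$, which compares conversion with absorption:

$$\eta_{\max}=\frac{\sqrt{1+\mathcal C}-1}{\sqrt{1+\mathcal C}+1}.\tag{1}$$

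Consider a Λ-system or a uniformly saturated V-system with independent Lorentzian lines. With pump Rabi frequency $\Omega$, spin linewidth $\gamma$ and optical linewidth $\Gamma_o$,

$$\mathcal C\le\frac{\Omega^2}{\gamma\,\Gamma_o}\tag{2}$$

at every detuning (Supplementary Information §B). Maximizing the efficiency formula of ref. [2] gives the same limit.

We exceed this limit by changing the state of the ions. The pump drives $|g\rangle\leftrightarrow|1\rangle$, the 3.37 GHz microwave field drives the excited state transition $|1\rangle\leftrightarrow|2\rangle$, and the signal is emitted on $|2\rangle\leftrightarrow|g\rangle$. The pump mixes $|g\rangle$ and $|1\rangle$ into two dressed states. The transition to $|2\rangle$ from the $|g\rangle$-like state lies at least $\Omega/2$ from the operating frequency, wherever the ion sits in the optical line. Only the $|1\rangle$-like state can absorb the signal resonantly. Saturation fills both states, whereas a smooth ramp leaves the absorbing ones almost empty. Ions on both sides of the resulting transparency window contribute to conversion with the same sign.

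Our main result makes this quantitative. Let the ions start in $|g\rangle$, and let the pump intensity rise as $1/(1+e^{-t/\tau})$ to a Rabi frequency of at least $\Omega$ at every ion. If $\Omega\tau\ge2/\pi$, then before relaxation and resonator losses are included,

$$\mathcal C\ge\beta^2\,\frac{\Omega^2}{\gamma^2}\quad\text{for every optical line shape}\tag{3}$$

(§C and §D). Here $\beta=1-1/K$ allows the optical and spin frequencies to be correlated with slope $-K$. Ref. [1] measured $K=120$, and uncorrelated lines have $\beta=1$. Equation (3) improves on Eq. (2) by $\beta^2\Gamma_o/\gamma$, which is about 1500 for the crystal of ref. [1] and 560 for that of ref. [2]. At $\Omega/2\pi=6$ MHz the ramp condition is only $\tau\ge17$ ns.

The negative slope offers a second route. It opens a narrower window that survives complete saturation (§E). Table 1 compares the three cases.

| Ensemble | $\mathcal C$ | $\eta_{\max}$ |
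|---|---|---|
| Saturated, independent Lorentzian lines [2] | $\Omega^2/\gamma\Gamma_o$ | 0.21 |
| Saturated, anticorrelated, broad optical line (this work) | $4\beta\Omega^2/K\gamma^2$ | 0.79 |
| Ramped pump, any optical line (this work) | $\ge\beta^2\Omega^2/\gamma^2$ | ≥ 0.957 |

Table 1: Ion-limited efficiency for $(\Omega,\gamma,\Gamma_o)/2\pi=(6,\,0.13,\,200)$ MHz and $K=120$, all from ref. [1].

Relaxation slowly fills the absorbing states, and the resonators have intrinsic loss rates $\kappa_{mi}$ and $\kappa_{oi}$. For a uniform pump, at a time $t$ after the ramp,

$$\frac1{\mathcal C}\le\frac1{\beta^2}\left(\frac{\Lambda\gamma}{\Omega^2}+\frac{\kappa_{mi}}{4nG_m^2}\right)\left(\gamma+\frac{\kappa_{oi}\Omega^2}{4nG_o^2}\right),\qquad \Lambda=1+\frac{t}{2T_2}\min\left(\frac4n,\frac K\beta\right).\tag{4}$$

Here $T_2$ is the optical coherence lifetime, $G_m$ and $G_o$ are the collective couplings, and $n$ is approximately the excited fraction (§D).

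For the 340 ppm crystal of ref. [2], with $\Omega/2\pi=30$ MHz and the resonators specified in the Methods, Eq. (4) gives $\eta_{\max}\ge0.969$ at $t=2$ µs. At the same Rabi frequency, Eq. (2) allows 0.775 even with lossless resonators. In the coherent limit, fixed resonator settings give $\eta>0.9$ across 4 MHz and $\eta>0.5$ across 9 MHz. Within the model, the ions add no noise (§G).

The ingredients have precedents. The window is an Autler–Townes splitting [6], and adiabatic preparation has been used for frequency conversion in vapors [7]. Correlated shifts of two transitions have been used to compensate inhomogeneous broadening [8,9], and a strong drive creates a transparency window at its own frequency in $^{171}$Yb:YVO [10]. The contributions here are the bounds (3) and (4) and the use of the measured anticorrelation to suppress transducer loss.

The scheme has costs. It is pulsed, and it excites fewer ions than saturation does, so it needs low-loss resonators. It works best when all the ions in the microwave mode are strongly pumped (§F). Its bandwidth is below the 60 MHz predicted, at lower efficiency, for exciton polaritons [11]. A first test would be to probe the signal transition just after a pump ramp and look for a window of width $\Omega$.

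**Methods**

Model

We take $|g\rangle=|1\rangle_g$, $|1\rangle=|1\rangle_e$ and $|2\rangle=|2\rangle_e$, so that the pump and signal use transitions C and F [12]. Circularly polarized light along the *c* axis addresses one member of the ground doublet. This avoids the zero-field cancellation between the two members reported in ref. [1]. In the rotating frame ($\hbar=1$), ion $j$ has the Hamiltonian

$$H_j=u|1\rangle\langle1|+(u+\delta)|2\rangle\langle2|+\left(\tfrac12\Omega_j|1\rangle\langle g|+g_m b\,|2\rangle\langle1|+g_{o,j}\,a\,|2\rangle\langle g|+\text{h.c.}\right),$$

where $b$ and $a$ are the microwave and optical modes. The optical detuning $u$ has an arbitrary distribution. The spin detuning is $\delta=-u/K+y$, with $2\le K\le\infty$, where $y$ is independent of $u$ and Lorentzian. Its full width $\gamma$ is identified with the spin linewidth measured on optically selected ions, and is taken to include homogeneous broadening.

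The bounds are derived under four assumptions:

1. The signals are weak, the ions are numerous, and $|2\rangle$ is initially empty, so the response is linear.
2. The coupling $g_m$ is uniform. The pump and signal share one optical mode, so $g_{o,j}/\Omega_j=g_o/\Omega$.
3. The ramp is coherent. Afterwards the state is diagonal in the dressed basis (the secular approximation) and is constant during one signal pulse.
4. The intracavity pump amplitude is prescribed.

The last assumption requires shaping the incident pulse against absorption during the ramp. We have not analyzed the stability of that shaping. Heating, phonon-driven spin flips, ion–ion interactions beyond their contribution to $\gamma$ and $T_2$, and off-resonant two-mode squeezing [13] are outside the model.

Device parameters

We assume a uniform pump, $\tau=50$ ns, and microwave and optical filling factors $F_m=0.1$ and $F_o=0.5$. The intrinsic quality factors are $10^5$ (microwave) and $10^6$ (optical). These are design targets and have not been demonstrated together. We use $T_2=25$ µs, which was measured on clock transition A [1]. It may be shorter on transition C, so §G also evaluates a tenfold shorter value.

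**References**

1. J. G. Bartholomew *et al.*, Nat. Commun. **11**, 3266 (2020); arXiv:1912.03671.
2. T. Xie, R. Fukumori, J. Li and A. Faraon, Nat. Phys. **21**, 931 (2025).
3. L. A. Williamson, Y.-H. Chen and J. J. Longdell, Phys. Rev. Lett. **113**, 203601 (2014).
4. P. S. Barnett and J. J. Longdell, Phys. Rev. A **102**, 063718 (2020).
5. M. Khalifa, P. S. Kirwin, J. F. Young and J. Salfi, arXiv:2502.16775.
6. S. H. Autler and C. H. Townes, Phys. Rev. **100**, 703 (1955).
7. M. Jain *et al.*, Phys. Rev. Lett. **77**, 4326 (1996).
8. C. Cohen-Tannoudji, F. Hoffbeck and S. Reynaud, Opt. Commun. **27**, 71 (1978).
9. O. Lahad *et al.*, Phys. Rev. Lett. **123**, 173203 (2019).
10. M. Lei *et al.*, Nature **617**, 271 (2023).
11. N. S. Yama *et al.*, arXiv:2611.21785.
12. J. M. Kindem *et al.*, Phys. Rev. B **98**, 024404 (2018).
13. J. C. Bainbridge *et al.*, arXiv:2612.30250.
14. J. M. Rollett, IRE Trans. Circuit Theory **9**, 29 (1962).
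15. N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).

# Supplementary Information

## A. Response of the dressed ions

For one ion we write $\Omega$ for $\Omega_j$, and define $R=\sqrt{u^2+\Omega^2}$ and $\tan2\theta=\Omega/|u|$, with $0<\theta\le\pi/4$. Let $|k\rangle$ be a dressed state with energy $E_k=(u\pm R)/2$ and population $q_k$, and put $\nu_k=u-E_k$. At $y=0$, its transition to $|2\rangle$ has frequency $\omega_k=\nu_k-u/K$. The two states are:

- the $|g\rangle$-like state $o$, with $|\langle1|o\rangle|^2=\sin^2\theta$ and $\nu_o=\operatorname{sgn}(u)\,(\Omega/2)\cot\theta$;
- the $|1\rangle$-like state $s$, with $|\langle1|s\rangle|^2=\cos^2\theta$ and $\nu_s=-\operatorname{sgn}(u)\,(\Omega/2)\tan\theta$.

Because $u=\nu_o+\nu_s$,

$$\beta\le\frac{\omega_o}{\nu_o}\le1,\qquad\frac{\omega_s}{\nu_s}\ge1,\qquad|\omega_s|=\frac\Omega2\left(\beta\tan\theta+\frac{\cot\theta}K\right)\ge w\equiv\Omega\sqrt{\beta/K}.\tag{S1}$$

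In addition, $|\omega_o|=[R+(1-2/K)|u|]/2\ge\Omega/2$.

The eigenvalue equation gives $\langle g|k\rangle=-(2\nu_k/\Omega_j)\langle1|k\rangle$. After absorbing a sign in $a$, the optical coupling of each transition is therefore $\xi\nu_k$ times its microwave coupling. The factor $\xi=2g_o/(g_m\Omega)$ is the same for all ions.

In linear response, each coherence $|k\rangle\langle2|$ is an oscillator driven in proportion to $q_k$. Averaging over $y$ replaces the signal detuning $\omega$ by $z=\omega+i\gamma/2$. The self-energy of the modes $(b,a)$ is then

$$\chi(\omega)=\sum_k\frac{m_k}{z-\omega_k}\begin{pmatrix}1&\xi\nu_k\\ \xi\nu_k&\xi^2\nu_k^2\end{pmatrix},\qquad m_k=g_m^2\,q_k\,|\langle1|k\rangle|^2,\tag{S2}$$

where the sum runs over both states of every ion.

## B. Efficiency with optimized resonators

Let the resonators have detunings $\Delta_m,\Delta_o$, port coupling rates $\kappa_{mc},\kappa_{oc}$ and total decay rates $\kappa_m,\kappa_o$. Input–output theory gives

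$$\eta=\frac{\kappa_{mc}\kappa_{oc}|\chi_{12}|^2}{|\det M|^2},\qquad M=\operatorname{diag}\left(\omega-\Delta_m+\tfrac i2\kappa_m,\ \omega-\Delta_o+\tfrac i2\kappa_o\right)-\chi.\tag{S3}$$

Define

$$\ell=-\operatorname{Im}\chi+\tfrac12\operatorname{diag}(\kappa_{mi},\kappa_{oi}),\qquad\mathcal C=\frac{|\chi_{12}|^2}{\det\ell}.$$

Equation (S3) is the power gain of a reciprocal two-port whose impedance matrix has real part $\ell$ and $Z_{12}=i\chi_{12}$. The maximum gain over passive terminations is $k-\sqrt{k^2-1}$, where $k=(2\ell_{11}\ell_{22}-\operatorname{Re}Z_{12}^2)/|Z_{12}|^2$ [14]. Here $k=1+2/\mathcal C$, which gives Eq. (1).

The optimal settings are explicit. Rescale the modes so that $\ell_{11}=\ell_{22}=1$, and write $M_{12}=X+iL$, $P=\sqrt{1+X^2}$ and $Q=\sqrt{1-L^2}$. Choose $M_{11}=M_{22}=XL+i(1+PQ)$. Then $|M_{11}\pm M_{12}|^2=2(1\pm L)P(P+Q)$, so $\eta=(P-Q)/(P+Q)$ with $P^2/Q^2=1+\mathcal C$.

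To obtain Eq. (2), note that a Λ-system or a uniformly saturated V-system has $\chi\propto\mathsf gJ^{-1}\mathsf g$, where $\mathsf g=\operatorname{diag}(g_m,g_o)$. After averaging over independent Lorentzians, the symmetric matrix $J$ has $J_{12}=-\Omega/2$ and $\operatorname{Im}J=\operatorname{diag}(\gamma,\Gamma_o)/2$. Since $-\operatorname{Im}J^{-1}=J^{-1}(\operatorname{Im}J)(J^{-1})^\dagger$, the factor $|\det J|^2$ cancels from $\mathcal C$. This leaves $\mathcal C=\Omega^2/\gamma\Gamma_o$ at all detunings. Resonator loss only increases $\det\ell$.

## C. Populations after the pump ramp

We show that the ratio $r=q_s/q_o$ of every ion satisfies

$$r\le\tan^4\theta+\varepsilon\sin^22\theta,\qquad\varepsilon=t/2T_2.\tag{S4}$$

The ramp can be solved by the hypergeometric method of ref. [15]. By symmetry we take $u\ge0$. The amplitude $c$ of $|g\rangle$ obeys

$$\ddot c+\left[iu-\dot\Omega(t)/\Omega(t)\right]\dot c+\tfrac14\Omega(t)^2c=0,\qquad\Omega(t)^2=\frac{\Omega^2}{1+e^{-t/\tau}}.$$

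With $v=-e^{t/\tau}$, $\vartheta=v\,d/dv$ and $\alpha_\pm=i\tau(u\pm R)/2$, this becomes

$$\vartheta\left(\vartheta+iu\tau-\tfrac12\right)c=v(\vartheta+\alpha_+)(\vartheta+\alpha_-)c.$$

The solution that starts in $|g\rangle$ is $c={}_2F_1(\alpha_+,\alpha_-;\tfrac12+iu\tau;v)$. At late times, the term proportional to $(-v)^{-\alpha_+}$ belongs to state $s$, whose weight on $|g\rangle$ is $\sin^2\theta=(R-u)/2R$. Its coefficient gives

$$q_s\sin^2\theta=\left|\frac{\Gamma(\tfrac12+iu\tau)\,\Gamma(-iR\tau)}{\Gamma(\alpha_-)\,\Gamma(\tfrac12+\alpha_-)}\right|^2.$$

Using $|\Gamma(ix)|^2=\pi/(x\sinh\pi x)$ and $|\Gamma(\tfrac12+ix)|^2=\pi/\cosh\pi x$, we find

$$q_s=\frac{\sinh\pi\tau(R-u)}{2\sinh(\pi\tau R)\cosh(\pi\tau u)},\qquad r=\frac{\sinh\pi\tau(R-u)}{\sinh\pi\tau(R+u)}\le e^{-2\pi\tau u}.\tag{S5}$$

Now $\tan^4\theta=e^{-4\operatorname{arsinh}(u/\Omega)}\ge e^{-4u/\Omega}$. Hence $r\le\tan^4\theta$ whenever $\Omega\tau\ge2/\pi$.

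Next let $|1\rangle$ decay at rate $\Gamma_1$, of which $\Gamma_g$ returns to $|g\rangle$. Let $\gamma_\phi$ be the pure dephasing rate, so that $1/T_2=\Gamma_1/2+\gamma_\phi$. The transfer rate from $o$ to $s$ is

$$k_{os}=\Gamma_g\sin^4\theta+\tfrac12\gamma_\phi\sin^22\theta\le\frac{\sin^22\theta}{2T_2},$$

and the total rate out of $o$ is $k_o=k_{os}+(\Gamma_1-\Gamma_g)\sin^2\theta\le1/T_2$. The rates $k_{so}$ and $k_s$ follow by exchanging $\sin\theta$ and $\cos\theta$, so $k_s\ge k_o$. The rate equations then give

$$\dot r=k_{os}-(k_s-k_o)r-k_{so}r^2\le k_{os},$$

which proves Eq. (S4). They also give $q_o(t)\ge q_o(0)e^{-t/T_2}$.

## D. Bound on the loss

At $\omega=0$, define

$$D_k=\omega_k^2+\frac{\gamma^2}4,\qquad U=\sum_k\frac{m_k}{D_k},\qquad W=\sum_k\frac{m_k\nu_k^2}{D_k}.$$

Equations (S1) and (S2) give

$$2\ell_{11}=\gamma U+\kappa_{mi},\qquad2\ell_{22}=\gamma\xi^2W+\kappa_{oi},\qquad|\chi_{12}|\ge\xi\sum_k\frac{m_k\nu_k\omega_k}{D_k}\ge\beta\xi W.$$

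Because $\det\ell\le\ell_{11}\ell_{22}$,

$$\frac1{\mathcal C}\le\frac1{\beta^2}\,\frac{\gamma U+\kappa_{mi}}{4W}\left(\gamma+\frac{\kappa_{oi}}{\xi^2W}\right).\tag{S6}$$

We compare $U$ with $W$ one ion at a time, which is why the line shape drops out. Use units in which $\Omega_j/2=1$, and put $x=\tan^2\theta\le1$, $\zeta=\gamma^2/\Omega_j^2$ and $p=g_m^2q_o\cos^2\theta$. The ion contributes

$$U_j=p\left(\frac x{D_o}+\frac r{D_s}\right),\qquad W_j=p\left(\frac1{D_o}+\frac{rx}{D_s}\right),$$

so that

$$U_j-W_j=p\,(1-x)\left(\frac r{D_s}-\frac1{D_o}\right).$$

Equation (S1) implies $D_o\le1/x+\zeta$ and $D_s\ge x+\zeta$. Therefore

$$\frac{x^2}{D_s}\le\frac{x^2}{x+\zeta}\le\frac x{1+\zeta x}\le\frac1{D_o}.$$

Equation (S4) implies $r\le x^2+4\varepsilon x$, and so

$$U_j-W_j\le\frac{4\varepsilon px}{D_s}.$$

We bound the right side in two ways. First, $D_s\ge x$ shows that it is at most $4\varepsilon g_m^2$. Second, $W_j\ge px/(1+\zeta)$ and $D_s\ge4\beta/K+\zeta\ge(4\beta/K)(1+\zeta)$ show that it is at most $\varepsilon(K/\beta)W_j$.

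Restoring units, using $\Omega_j\ge\Omega$ and summing over $N$ ions gives

$$\frac{\Omega^2U}{4}\le W+\varepsilon\min\left(4G_m^2,\ \frac{KW}\beta\right),\qquad G_m^2=Ng_m^2.\tag{S7}$$

With $\varepsilon=0$ and lossless resonators, Eqs. (S6) and (S7) give Eq. (3). The bound is sharp for $K=\infty$, since a symmetric line concentrated at $u=0$ attains it.

For a uniform pump, $W\ge nG_m^2$ for any $n\le\langle q_o\sin^2\theta\rangle/(1+\zeta)$, where the average is over ions. Also $\xi^2G_m^2=4G_o^2/\Omega^2$, with $G_o^2=Ng_o^2$. Substitution gives Eq. (4).

## E. Saturated ensemble with anticorrelated broadening

For $q_o=q_s=1/2$, Eq. (S2) becomes

$$\chi=\frac N2\,\mathsf g\,\langle(z-h)^{-1}\rangle\,\mathsf g,\qquad h=\begin{pmatrix}-u/K&\Omega/2\\ \Omega/2&\beta u\end{pmatrix}.$$

Completing the square gives

$$\det(z-h)=-\frac\beta K(u-u_0)^2-\frac K{4\beta}(w^2-z^2),\qquad u_0=\frac{(1-K\beta)z}{2\beta}.$$

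Take a symmetric line much broader than $\sqrt K\,\Omega$ and $K\gamma$, with central density $f_0$. Then $\int du/\det(z-h)=-2\pi/\sqrt{w^2-z^2}$, and the terms odd in $u-u_0$ vanish. Thus

$$\chi=-\frac{\pi Nf_0}{2\sqrt{w^2-z^2}}\ \mathsf g\begin{pmatrix}Kz&\Omega\\ \Omega&z/\beta\end{pmatrix}\mathsf g.$$

As $\gamma\to0$, this response is lossless for $|\omega|<w$, where $w=0.09\,\Omega$ for $K=120$. At $z=i\gamma/2$ it gives $\mathcal C=4\beta\Omega^2/K\gamma^2$. Unlike Eq. (3), this result requires the measured correlation to hold across the participating ions.

## F. Pump profile

Equation (3) is uninformative if the pump has nodes or weak wings. We treat these cases for $K=\infty$, a broad flat line, lossless resonators and the slow-ramp limit $q_s=0$.

By symmetry $\ell_{12}=0$, so $\mathcal C=4W/\gamma^2U$ and

$$\lambda\equiv\frac1{1+\mathcal C}=\frac{\gamma^2U}{4\sum_km_k}.$$

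At a fixed position, $\sin^2\theta\,du=(\Omega_j/2\nu)^2d\nu$ for $|\nu|\ge\Omega_j/2$. Integration gives $\lambda=\langle\Omega_j\lambda_j\rangle/\langle\Omega_j\rangle$, averaged over position, with

$$\lambda_j=1-\frac{\Omega_j}\gamma\arctan\frac\gamma{\Omega_j}\le\frac{\gamma^2}{\gamma^2+3\Omega_j^2}.$$

The inequality follows from $\arctan x\ge3x/(3+x^2)$. Averaging it gives Table S1.

| Pump with peak Rabi frequency $\Omega$ | Upper bound on $\lambda$ | $\eta_{\max}$ |
|---|---|---|
| Uniform | $\gamma^2/3\Omega^2$ | ≥ 0.97 |
| Plane standing wave | $(\gamma^2/3\Omega^2)\operatorname{arsinh}(\sqrt3\,\Omega/\gamma)$ | ≥ 0.94 |
| Travelling Gaussian beam in a wide crystal | $\pi\gamma/(2\sqrt3\,\Omega)$ | ≥ 0.75 |

Table S1: Effect of the pump profile for $(\Omega,\gamma)/2\pi=(6,\,0.13)$ MHz. None of the bounds involves $\Gamma_o$.

## G. Device efficiency, bandwidth and noise

For ion density $\rho$, with half of the ions in $|g\rangle$, the microwave coupling is

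$$G_m=\mu\sqrt{\mu_0\hbar\omega_m\rho F_m/4}.$$

Here $\omega_m/2\pi=3.369$ GHz, $\mu/2\pi=17.6$ GHz/T, and $\rho=1.08\times10^{24}$ m$^{-3}$ at 86 ppm [1].

The optical coupling is $G_o^2=F_ov_pI$, where $v_p$ is the speed of light at refractive index 1.96 and $I$ is the integrated absorption. Transition F has $I=17.4$ GHz/cm at 100 ppm and 2 K [12]. Cooling into the ground doublet multiplies this by 1.94.

We use $\kappa_{mi}/2\pi=34$ kHz and $\kappa_{oi}/2\pi=0.6$ GHz. Half of the latter allows for the wings of neighboring lines, of which transition C contributes $G_o^2\Gamma_o/\omega_m^2\le2\pi\times0.18$ GHz.

For a Lorentzian optical line with $d=2\Omega/\Gamma_o<1$,

$$n_0\equiv\langle\sin^2\theta\rangle=\frac12-\frac{\arccos d}{\pi\sqrt{1-d^2}}.$$

Equation (S5) gives $q_s\le1/(1+e^{2\pi\tau|u|})$ after the ramp. The line density is at most $2/\pi\Gamma_o$ and $\sin^2\theta\le1/2$, so

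$$\langle q_o\sin^2\theta\rangle\ge e^{-t/T_2}\left(n_0-\frac{\ln2}{\pi^2\tau\Gamma_o}\right).$$

| Quantity | 86 ppm [1] | 340 ppm [2] |
|---|---|---|
| $\gamma/2\pi$ | 0.13 MHz | 0.16 MHz |
| $\Gamma_o/2\pi$ | 200 MHz | 92 MHz |
| $G_m/2\pi$ | 4.8 MHz | 9.6 MHz |
| $G_o/2\pi$ | 2.3 GHz | 4.7 GHz |
| $n$ | 0.070 | 0.125 |
| $\Lambda$ | 3.29 | 2.28 |
| $\mathcal C$ from Eq. (4) | ≥ 345 | ≥ 4100 |
| $\eta_{\max}$, with losses | ≥ 0.897 | ≥ 0.969 |
| Limit from Eq. (2), lossless resonators | 0.713 | 0.775 |

Table S2: Bounds for $\Omega/2\pi=30$ MHz and $t=2$ µs. They hold for any $K\ge120$, including uncorrelated lines.

For the 340 ppm crystal with $T_2=2.5$ µs, we take $\gamma/2\pi=0.29$ MHz and find $n=0.061$. Equation (4) then still gives $\eta_{\max}>0.87$, although assumption 3 becomes less accurate.

For the bandwidth we take the coherent limit $q_o=1$, with $K=\infty$, a symmetric line and $\Delta_m=\Delta_o=0$. Put

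$$G^2=n_0G_m^2,\qquad\varphi=\frac1{G^2}\sum_k\frac{m_k\nu_k^2}{\nu_k^2-z^2}.$$

Then $\chi_{11}=G^2(1-\varphi)/z$, $\chi_{12}=-\xi G^2\varphi$ and $\chi_{22}=-\xi^2G^2z\varphi$. Equation (S3) becomes

$$\eta(\omega)=\frac{\kappa_{mc}\Gamma_cG^2}{\left|A(z+B)-G^2-B\sigma(Az-G^2)\right|^2},$$

where

$$A=\omega+\frac{i\kappa_m}2,\qquad B=\frac{\omega+i\kappa_o/2}{\xi^2G^2},\qquad\Gamma_c=\frac{\kappa_{oc}}{\xi^2G^2},\qquad\sigma=\frac{\varphi-1}{z\varphi}.$$

Since every populated transition has $|\nu_k|\ge\Omega/2$, we have $|\sigma|\le4|z|/(\Omega^2-8|z|^2)$ whenever $8|z|^2<\Omega^2$.

In units of $2\pi\times1$ MHz, the 340 ppm device has $G^2=12.79$. We choose $\kappa_{mc}=\Gamma_c=7$, which corresponds to a loaded optical quality factor near 3200. The numerator then exceeds 626, and $|A(z+B)-G^2|^2\le\omega^4+648$ for $|\omega|\le4.5$.

- For $|\omega|\le2$, the term containing $\sigma$ has modulus at most 0.43, so $\eta>0.91$.
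- For $|\omega|\le4.5$, its modulus is at most 1.53, so $\eta>0.53$.

These two figures omit relaxation, which adds loss toward the band edges.

Finally, the number $a^\dagger a+b^\dagger b+\sum_j|2\rangle\langle2|_j$ commutes with the Hamiltonian for any pump waveform. Dephasing preserves it and decay cannot raise it, so the pump creates no signal photons within the model. A thermal occupation $\bar n$ of the microwave loss channel enters the same mode as the input. It adds $\bar n\,\kappa_{mi}/\kappa_{mc}$ input-referred photons to M2O conversion, as in ref. [5], which is $0.005\,\bar n$ for this device.
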